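\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{The optimal constant in Pyber's diameter bound for distance-regular graphs via long-scale Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a distance-regular graph with $n$ vertices and valency at least three has diameter at most $(1+o(1))\log_2 n$. The hypercubes show that the constant $1$ is optimal. The earlier constants were $5$, due to Pyber, and $8/3$, due to Bang, Hiraki and Koolen. The proof estimates the Wasserstein distance from a point mass to the uniform measure on a large ball. It also shows that, for graphs attaining the bound asymptotically, the first half of the rescaled intersection array converges to that of the hypercube.
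\end{abstract}

\section{Introduction}

The diameter of a distance-regular graph can be compared with its intersection numbers, as in \cite{C26,CL24,I83,NP22,T85}, or with its number of vertices. For the second comparison the polygons must be excluded. Pyber \cite{P99} proved that all other distance-regular graphs have logarithmic diameter, which essentially settled a problem of Brouwer, Cohen and Neumaier \cite{BCN89}. The hypercube with $n$ vertices has diameter $\log_2 n$, so the order of magnitude is correct. What remains is to find the constant.

\begin{problem}\label{prob}
Determine the smallest $C$ such that every distance-regular graph with $n$ vertices and valency at least three has diameter at most $(C+o(1))\log_2 n$ as $n\to\infty$.
\end{problem}

Pyber's theorem gives $C\le 5$. To our knowledge, the best previous bound is the following one of Bang, Hiraki and Koolen; see also the survey \cite{DKT}.

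\begin{theorem}[\cite{BHK}]\label{thm:BHK}
Let $G$ be a distance-regular graph with $n$ vertices, diameter $d$ and valency $k\ge3$. Then $d<\frac83\log_2 n$.
\end{theorem}

Thus $1\le C\le 8/3$. Chen \cite{C26} recently obtained bounds that are logarithmic in the valency. They require conditions on the first intersection numbers, which fail for the hypercubes, for example. In this paper, we solve Problem \ref{prob} by showing that $C=1$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an integer $d_0$ such that every distance-regular graph with $n$ vertices, valency $k\ge3$ and diameter $d\ge d_0$ satisfies
\[
n\ge 2^{(1-\varepsilon)d}.
\]
In particular, $d\le(1+o(1))\log_2 n$ as $n\to\infty$, uniformly over all distance-regular graphs of valency at least three.
\end{theorem}

\begin{remark}
We comment on the sharpness and the scope of Theorem \ref{thm:main}.
\begin{itemize}
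\item[(i)] The hypercube of diameter $d$ has $2^d$ vertices, so the base $2$ cannot be increased.
\item[(ii)] The doubled Odd graph of valency $k$ has diameter $d=2k-1$ and $n=\binom{2k}{k}$ vertices. Hence $d=\log_2 n+\frac12\log_2\log_2 n+O(1)$ for this family, and $d\le\log_2n+O(1)$ is false in general.
\item[(iii)] The proof uses a compactness argument and the solution of the Bannai--Ito conjecture \cite{BDKM}. We do not obtain an explicit value of $d_0$, so Theorem \ref{thm:BHK} is still the bound to use for an individual graph.
\end{itemize}
\end{remark}

The same proof describes the graphs that are close to extremal. The intersection numbers $b_i$ and $c_i$ are defined in Section \ref{sec:drg}.

\begin{theorem}\label{thm:rigid}
Consider a sequence of distance-regular graphs with $k\ge3$, $d\to\infty$ and $(\log_2 n)/d\to1$. Then
\[
\max_{0\le i\le d/2}\left(\left|\frac{b_i}{k}-\frac{d-i}{d}\right|+\left|\frac{c_i}{k}-\frac{i}{d}\right|\right)\longrightarrow0 .
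\]
\end{theorem}

Our estimates are related to the approach of Chen and Liu \cite{CL24}, which is based on Ollivier's Ricci curvature \cite{O09} at long scales. They control the Wasserstein distance between a point mass and a measure spread around a distant vertex by the differences $b_i-c_i$. They also use K\"onig's theorem to turn a change in the intersection array into a matching between two distant neighbourhoods. Their measures are supported on balls of radius one, and their estimates need hypotheses on the numbers $a_i$. We use balls whose radius is proportional to the diameter, and no such hypothesis is needed.

Matchings between distant neighbourhoods yield two inequalities of Koolen \cite{K92} (Lemma \ref{lem:koolen}). Inequalities of this kind also underlie \cite{BHK,P99}. They apply only at indices where the array changes, so the obstacle to the constant $1$ is a long run of equal numbers $b_i$. Such a run has to begin with a large drop. Our Wasserstein estimate (Theorem \ref{thm:transport}) rules this out in the first half of the array when $n$ is at most exponential in $d$. An integral inequality (Lemma \ref{lem:integral}) then gives the bound.

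Section \ref{sec:prelim} collects the facts we need on distance-regular graphs and matchings. Section \ref{sec:W} contains the Wasserstein estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:rigid} in Section \ref{sec:further}. Logarithms without a subscript are natural.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance-regular graphs}\label{sec:drg}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and diameter $d$. We write $x\sim y$ for adjacency, $S_i(x)$ for the set of vertices at distance $i$ from $x$, and $U_i(x)$ for the set of vertices at distance at most $i$ from $x$. If $\dist(x,y)=i$, put
\[
B(x,y)=S_{i+1}(x)\cap S_1(y),\qquad C(x,y)=S_{i-1}(x)\cap S_1(y).
\]
The graph is \emph{distance-regular} if $b_i=|B(x,y)|$ and $c_i=|C(x,y)|$ depend only on $i$. From now on $G$ is distance-regular, with valency $k=b_0\ge3$ and $d\ge3$. We put
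\[
a_i=k-b_i-c_i,\qquad k_i=|S_i(x)|,\qquad \varphi_i=b_i-c_i .
\]
The number $|S_i(x)\cap S_j(y)|$ depends only on $i$, $j$ and $\dist(x,y)$. Moreover, for all $y,z\in V$,
\begin{equation}\label{eq:laplace}
\sum_{y'\sim y}\bigl(\dist(z,y')-\dist(z,y)\bigr)=\varphi_{\dist(z,y)} .
\end{equation}

\begin{lemma}[{\cite[Section 4.1]{BCN89}}]\label{lem:basic}
The following hold.
\begin{itemize}
\item[\rm(i)] $k=b_0>b_1\ge\dots\ge b_{d-1}>b_d=0$ and $0=c_0<1=c_1\le\dots\le c_d$.
\item[\rm(ii)] $c_i\le b_j$ whenever $i+j\le d$.
\item[\rm(iii)] $k_{i+1}c_{i+1}=k_ib_i$ for $0\le i<d$.
\end{itemize}
\end{lemma}

We use the following consequences without further comment. The sequence $\varphi_i$ is non-increasing, and $\varphi_i=\varphi_j$ if and only if $(c_i,a_i,b_i)=(c_j,a_j,b_j)$. If $2i\le d$, then $\varphi_i\ge0$ and $k_0\le\dots\le k_i$. Finally, $\sum_{l\le i}k_l\varphi_l=k_ib_i$.

We need two published theorems.

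\begin{theorem}[Ivanov \cite{I83}; see also \cite{BCN89,DKT}]\label{thm:ivanov}
If $2\le p\le p+l\le d-1$ and $\varphi_{p-1}>\varphi_p=\varphi_{p+l}$, then $l\le p-1$.
\end{theorem}

\begin{theorem}[Bang, Dubickas, Koolen and Moulton \cite{BDKM}]\label{thm:BI}
For each $k\ge3$ there are only finitely many distance-regular graphs of valency $k$.
\end{theorem}

The next lemma is elementary, and its first part is standard.

\begin{lemma}\label{lem:triangles}
We have $3b_1>k$. If $c_q=1<c_{q+1}$, then
\begin{equation}\label{eq:triangles}
a_1\le c_2+2(b_1-b_{q+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a common neighbour of two vertices $x,y$ at distance two. Counting the neighbours of $u$ that are equal or adjacent to $x$ or $y$ gives $k\ge 2+2a_1-(c_2-1)$. Since $a_1=k-1-b_1$ and $c_2\le b_1$, we get $3b_1\ge k+1$.

Now let $\dist(x,y)=q+1$, and take two distinct geodesics from $x$ to $y$. Let $u,u'$ be their vertices next to $x$, and $v,v'$ their vertices next to $y$. Geodesics of length at most $q$ are unique, so $u\ne u'$ and $v\ne v'$. Put $D=b_1-b_{q+1}$, and let $T$ be the number of common neighbours of $x,u,u'$. A neighbour of $x$ that is equal or adjacent to $u$ or $u'$ does not lie in $B(y,x)$. Hence there are at most $k-b_{q+1}=a_1+1+D$ such neighbours.

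If $u\not\sim u'$, this gives $2(a_1+1)-T\le a_1+1+D$. As $T\le c_2-1$, inequality \eqref{eq:triangles} follows. The case $v\not\sim v'$ is symmetric. So assume that $u\sim u'$ and $v\sim v'$.

Suppose that $q\ge2$. Since $C(v',x)=\{u'\}$, we have $\dist(u,v')=q$. Then $C(v',u)$ contains both $u'$ and the successor of $u$ on the first geodesic. These vertices are distinct, because their distances from $x$ are $1$ and $2$. This contradicts $c_q=1$.

Thus $q=1$, and the count above gives $2a_1-T\le a_1+1+D$. Let $Z$ be the set of the $a_1-2$ common neighbours of $u$ and $u'$ other than $x$ and $y$. Then $x$ has $T\ge a_1-1-D$ neighbours in $Z$, and the same bound holds for $y$. Therefore $c_2\ge2(a_1-1-D)-(a_1-2)=a_1-2D$.
\end{proof}

\subsection{Perfect matchings}

We use K\"onig's theorem in the following form.

\begin{theorem}[K\"onig \cite{K16}]\label{thm:konig}
A finite regular bipartite graph of positive valency has a perfect matching.
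\end{theorem}

The next two inequalities are due to Koolen. We include a proof by matchings between distant neighbourhoods.

\begin{lemma}[\cite{K92}]\label{lem:koolen}
The following hold.
\begin{itemize}
\item[\rm(i)] If $b_j>b_{j+1}$, then $b_j\ge b_{j+l}+c_l$ for $1\le l\le d-j$.
\item[\rm(ii)] If $c_j>c_{j-1}$, then $c_j\ge c_{j-l}+c_l$ for $1\le l\le j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\dist(x,y)=j$. For (i), form a bipartite graph by joining $u\in B(y,x)$ to $w\in B(x,y)$ when $\dist(u,w)\le j+1$. The vertices not joined to $u$ form the set $B(u,y)$, and symmetrically for $w$. So this graph is regular of valency $b_j-b_{j+1}>0$, and it has a perfect matching. Choose $z$ with $\dist(y,z)=l$ and $\dist(x,z)=j+l$. Then $B(z,x)\subseteq B(y,x)$ and $C(z,y)\subseteq B(x,y)$. If $u\in B(z,x)$ and $w\in C(z,y)$, then $\dist(u,w)\ge j+2$. The matching therefore sends $B(z,x)$ into the complement of $C(z,y)$, so $b_{j+l}\le b_j-c_l$.

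For (ii), join $u\in C(y,x)$ to $w\in C(x,y)$ when $\dist(u,w)\ge j-1$. This bipartite graph is regular of valency $c_j-c_{j-1}>0$. Choose $z$ on a geodesic from $x$ to $y$ with $\dist(x,z)=l$. No vertex of $C(z,x)$ is joined to a vertex of $C(z,y)$. A perfect matching thus gives $c_l\le c_j-c_{j-l}$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $i\ge1$, $7i\le d$ and $\varphi_{3i}<\varphi_1$. Then $\varphi_j>\varphi_{j+1}$ for some $j$ with $3i\le j<6i$, and
\[
\varphi_{2i}-\varphi_{7i}\ge c_i .
\]
\end{lemma}

\begin{proof}
Let $p$ be the least index with $\varphi_p=\varphi_{3i}$, so that $2\le p\le 3i$. By Theorem \ref{thm:ivanov}, we have $\varphi_{6i}\neq\varphi_p$. This gives $j$. If $b_j>b_{j+1}$, then $b_{2i}\ge b_j\ge b_{j+i}+c_i\ge b_{7i}+c_i$ by Lemma \ref{lem:koolen}(i). Otherwise $c_{j+1}>c_j$, and $c_{7i}\ge c_{j+1}\ge c_{j+1-i}+c_i\ge c_{2i}+c_i$ by Lemma \ref{lem:koolen}(ii).
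\end{proof}

\section{Wasserstein distance and intersection numbers}\label{sec:W}

In this section, we bound the increments of a Wasserstein distance from below in Lemma \ref{lem:lower} and from above in Theorem \ref{thm:transport}.

\begin{definition}
For probability measures $\mu,\mu'$ on $V$, the \emph{Wasserstein distance} $W_1(\mu,\mu')$ is the minimum of $\sum_{x,y}\dist(x,y)\pi(x,y)$ over all probability measures $\pi$ on $V\times V$ with marginals $\mu$ and $\mu'$.
\end{definition}

Fix a radius $i$ with $1\le i\le d-1$. Let $\mu_x$ be the uniform probability measure on $U_i(x)$, and let $\delta_y$ be the point mass at $y$. For $\dist(x,y)=j$, define
\[
R_i(j)=|U_i(x)|\,W_1(\mu_x,\delta_y)=\sum_{z\in U_i(x)}\dist(z,y),
\qquad
L_i(j)=\sum_{z\in U_i(x)}\varphi_{\dist(z,y)} .
\]
By distance-regularity, both numbers depend only on $i$ and $j$. For $0\le j<d$, put
\[
r_i(j)=R_i(j+1)-R_i(j).
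\]

\begin{lemma}\label{lem:lower}
Let $0\le j<d$. If $L_i(l)\ge0$ for all $l\le j$, then $r_i(l)\ge L_i(l)/b_l\ge0$ for all $l\le j$. This applies when $2(i+j)\le d$, and in that case
\begin{equation}\label{eq:lower}
r_i(j)\ge\frac{k_i\,\varphi_{i+j}}{b_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\dist(x,y)=l$, and sum \eqref{eq:laplace} over $z\in U_i(x)$. This gives
\[
b_l\,r_i(l)-c_l\,r_i(l-1)=L_i(l),
\]
where the second term is absent for $l=0$. The first assertion follows by induction on $l$. If $2(i+j)\le d$ and $l\le j$, each term of $L_i(l)$ is at least $\varphi_{i+j}\ge0$, and there are at least $k_i$ terms.
\end{proof}

For a function $\nu\colon V\to\mathbb R$, put
\[
F_\nu(z)=\sum_{u\in U_i(z)}\nu(u),\qquad
\|\nu\|_i=\sum_{z\in V}|F_\nu(z)|,\qquad
g_\nu(y)=\sum_{u\in V}\nu(u)R_i(\dist(u,y)).
\]
Changing the order of summation gives $g_\nu(y)=\sum_zF_\nu(z)\dist(z,y)$. Hence
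\begin{equation}\label{eq:lipschit}
|g_\nu(y)-g_\nu(y')|\le\|\nu\|_i\qquad\text{whenever }y\sim y'.
\end{equation}
We estimate $\|\nu\|_i$ by counting differences of balls. Counts of a similar kind occur in Terwilliger's work on quadrangles \cite{T85}.

\begin{lemma}\label{lem:norm}
Put $N=k_ib_i/k$.
\begin{itemize}
\item[\rm(i)] If $\dist(u,u')\le2$, then
\[
\|\delta_u-\delta_{u'}\|_i\le 2N\min\left\{2,\frac{2k-a_1-b_i}{b_1}\right\}.
\]
\item[\rm(ii)] If $\nu$ is supported on $S_1(x)$ and $\sum_u\nu(u)=0$, then
\[
\|\nu\|_i^2\le N^2(a_1+2)\left(\frac{k}{b_i}+\frac{k}{c_{i+1}}\right)\sum_u\nu(u)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $N_l=|U_i(u)\setminus U_i(u')|$ for $\dist(u,u')=l$. Then $\|\delta_u-\delta_{u'}\|_i=2N_l$. For a fixed $z$, exactly $k_ib_i$ edges leave $U_i(z)$, so double counting gives $N_1=N$. The triangle inequality gives $N_2\le2N$.

Next count the quadruples $(z,x,u,u')$ with $u,u'\in S_1(x)$, $u\in U_i(z)$ and $u'\notin U_i(z)$. In such a quadruple, $\dist(z,x)\in\{i,i+1\}$. Counting first by $x$ and then by $z$, we find
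\[
k(a_1N_1+b_1N_2)=k_ib_i(k-b_i)+k_{i+1}c_{i+1}(k-c_{i+1})=kN(2k-b_i-c_{i+1}).
\]
Thus $N_2\le N(2k-a_1-b_i)/b_1$. Since $2k-a_1-b_i\ge b_1$, the same bound holds for $N_1$. This proves (i).

For (ii), let $M$ be the adjacency matrix of the $a_1$-regular graph induced on $S_1(x)$. Using $\sum_u\nu(u)=0$, we obtain
\begin{align*}
\sum_zF_\nu(z)^2&=-\sum_{u,u'}\nu(u)\nu(u')\,|U_i(u)\setminus U_i(u')|\\
&=N_2\,\nu^{\mathsf T}\nu+(N_2-N_1)\,\nu^{\mathsf T}M\nu\ \le\ N(2+a_1)\,\nu^{\mathsf T}\nu .
\end{align*}
The function $F_\nu$ vanishes outside $S_i(x)\cup S_{i+1}(x)$, and this set has $N(k/b_i+k/c_{i+1})$ elements. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:transport}
Let $1\le i\le d-1$ and $N=k_ib_i/k$.
\begin{itemize}
\item[\rm(i)] If $1\le j\le d-1$ and $\varphi_j>\varphi_{j+1}$, then
\[
r_i(j)\le N\,\frac{2k-a_1-b_i}{b_1}.
\]
\item[\rm(ii)] If $0\le j\le d-2$, $b_j>b_{j+1}$ and $r_i(j)\ge0$, then $r_i(j+1)\le4N$ and
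\[
r_i(j+1)\le N\sqrt{(a_1+2)\left(\frac{k}{b_i}+\frac{k}{c_{i+1}}\right)\left(\frac1{b_j-b_{j+1}}+\frac1{b_{j+1}}\right)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose $u$ and an edge $yw$ with $\dist(u,y)=j$ and $\dist(u,w)=j+1$. We claim that there is a vertex $u'$ with
\[
\dist(u,u')\le2,\qquad \dist(u',y)=j+1,\qquad \dist(u',w)=j .
\]
By \eqref{eq:laplace},
\[
\sum_{x\sim u}\bigl(\dist(x,w)-\dist(x,y)\bigr)=k+\varphi_{j+1}-\varphi_j<k .
\]
So some neighbour $x$ of $u$ satisfies $j\le\dist(x,w)\le\dist(x,y)\le j+1$. There are three cases.
\begin{itemize}
\item If the two distances differ, take $u'=x$.
\item If both equal $j$, then $u\in B(w,x)\setminus B(y,x)$. These two sets have the same size, so we can take $u'\in B(y,x)\setminus B(w,x)$.
\item If both equal $j+1$, then $u\in C(y,x)\setminus C(w,x)$, and we can take $u'\in C(w,x)\setminus C(y,x)$.
\end{itemize}
This proves the claim. For $\nu=\delta_u-\delta_{u'}$, we have $g_\nu(w)=r_i(j)$ and $g_\nu(y)=-r_i(j)$. Now apply \eqref{eq:lipschit} and Lemma \ref{lem:norm}(i).

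(ii) Choose $x$ and an edge $yy'$ with $\dist(x,y)=j$ and $\dist(x,y')=j+1$. The set $P=B(y',x)$ is contained in $B(y,x)$. Put $Q=B(y,x)\setminus P$, so that $|P|=b_{j+1}$ and $|Q|=b_j-b_{j+1}$. Let
\[
\nu=\frac1{|P|}\sum_{u\in P}\delta_u-\frac1{|Q|}\sum_{u\in Q}\delta_u .
\]
Every vertex of $P\cup Q$ is at distance $j+1$ from $y$, so $g_\nu(y)=0$. The vertices of $P$ are at distance $j+2$ from $y'$, and those of $Q$ are at distance $j$ or $j+1$ from $y'$. Since $R_i(j)\le R_i(j+1)$, we get $g_\nu(y')\ge r_i(j+1)$. By \eqref{eq:lipschit}, it follows that $r_i(j+1)\le\|\nu\|_i$.

The function $\nu$ is an average of functions $\delta_u-\delta_{u'}$ with $u,u'\in S_1(x)$. So Lemma \ref{lem:norm}(i) gives the first bound, and Lemma \ref{lem:norm}(ii) gives the second.
\end{proof}

The bound \eqref{eq:lower} is weak when $b_{i+j}$ is close to $c_{i+j}$. In that situation we use the following tail estimate.

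\begin{lemma}\label{lem:tail}
Let $\delta,\eta\in(0,1]$ and $0\le l,m\le d$. Suppose that $\varphi_p\ge\delta k$ for all $p<l$, and that $\varphi_m\le\eta k$. Then, for $\dist(x,y)=l$ and $t\ge0$,
\[
\bigl|\{z\in U_m(x):\dist(z,y)\ge m+t\}\bigr|\le2\,|U_m(x)|\exp\left(\frac{4\eta^2l}{\delta}-\eta t\right).
\]
\end{lemma}

\begin{proof}
Put $\chi(p)=\cosh(\eta\max\{0,p-m\})$. For $0\le p\le d$,
\begin{equation}\label{eq:chi}
\varphi_p\bigl(\chi(p+1)-\chi(p)\bigr)+c_p\bigl(\chi(p+1)-2\chi(p)+\chi(p-1)\bigr)\le4\eta^2k\,\chi(p).
\end{equation}
Indeed, the left side is zero for $p<m$. For $p\ge m$, it is at most $\eta k(e^\eta-1)\chi(p)+2k(\cosh\eta-1)\chi(p)$, and we have $e^\eta-1\le2\eta$ and $\cosh\eta-1\le\eta^2$.

Fix $z\in U_m(x)$ and put $f(v)=\chi(\dist(z,v))$. The left side of \eqref{eq:chi} equals $\sum_{v'\sim v}(f(v')-f(v))$ when $\dist(z,v)=p$. Let $H(p)$ be the average of $f$ over $S_p(x)$. Then $H(0)=1$. Averaging \eqref{eq:chi} over $v\in S_p(x)$ and using Lemma \ref{lem:basic}(iii), we get
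\[
b_p\bigl(H(p+1)-H(p)\bigr)\le c_p\bigl(H(p)-H(p-1)\bigr)+4\eta^2k\,H(p)\qquad(p<l),
\]
where the term with $c_p$ is absent for $p=0$.

Put $\kappa=4\eta^2/\delta$. We claim that $H(p+1)-H(p)\le\kappa(1+\kappa)^p$ for $p<l$. If this holds for all smaller indices, then $H(p)\le(1+\kappa)^p$. The right side above is then at most
\[
(c_p+\delta k)\,\kappa(1+\kappa)^p\le b_p\,\kappa(1+\kappa)^p,
\]
which proves the claim. Hence $H(l)\le e^{\kappa l}$.

By Markov's inequality, the proportion of $v\in S_l(x)$ with $\dist(z,v)\ge m+t$ is at most $e^{\kappa l}/\cosh(\eta t)\le 2e^{\kappa l-\eta t}$. Sum this over $z\in U_m(x)$. The lemma follows, because the number to be estimated is the same for every $y\in S_l(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we consider a sequence of distance-regular graphs with
\begin{equation}\label{eq:sequence}
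k\ge3,\qquad d\to\infty,\qquad n\le4^d .
\end{equation}
We omit the index of the sequence. Limits, the symbol $o(\cdot)$ and the word ``eventually'' refer to it. By Theorem \ref{thm:BI}, we have $k\to\infty$. By Helly's selection theorem, we may pass to a subsequence for which the limits
\begin{equation}\label{eq:limits}
\alpha=\lim\frac{a_1}{k},\qquad
\beta(t)=\lim\frac{b_{\lfloor td\rfloor}}{k},\qquad
\gamma(t)=\lim\frac{c_{\lfloor td\rfloor}}{k}
\end{equation}
exist for all $t\in[0,1]$. The functions $\beta$ and $\psi=\beta-\gamma$ are non-increasing, and $\gamma$ is non-decreasing. Lemma \ref{lem:basic}(ii) gives
\begin{equation}\label{eq:mirror}
\beta(t)\ge\gamma(1-t)\qquad(0\le t\le1).
\end{equation}

We first prove three lemmas about this sequence.

\begin{lemma}\label{lem:positive}
We have $\gamma(t)>0$ for all $t>0$, and $\gamma(t)\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
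Fix $0<t\le1/16$ and put $i=\lfloor td\rfloor$. Eventually $i\ge1$. Since $4^d\ge k_i\ge(b_i/c_i)^i$, we have
\begin{equation}\label{eq:ratio}
c_i\ge4^{-d/i}\,b_i .
\end{equation}
If $\varphi_{3i}=\varphi_1$, then $c_i=1$ and $b_i=b_1>k/3$. This contradicts \eqref{eq:ratio} once $k$ is large. So Lemma \ref{lem:change} eventually applies, and it gives $\varphi_{2i}\ge c_i+\varphi_{7i}\ge c_i$.

Let $j<i$ be the index with $b_j>b_{j+1}=b_i$. Lemma \ref{lem:lower} and Theorem \ref{thm:transport}(ii) give
\[
\frac{k_i\,\varphi_{2i}}{b_i}\le r_i(j+1)\le\frac{4k_ib_i}{k}.
\]
Thus $4b_i^2\ge kc_i$. Applying \eqref{eq:ratio} twice, we obtain $c_i\ge16^{-d/i}k/4$. Hence $\gamma(t)>0$, and monotonicity extends this to all $t>0$.

Lemma \ref{lem:change} also gives $\gamma(t)\le\psi(t)-\psi(8t)$. The right side tends to zero as $t\downarrow0$, since $\psi$ is monotone and bounded.
\end{proof}

\begin{lemma}\label{lem:a1}
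We have $\alpha=0$, and $\beta(t)\to1$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Put $\beta_0=\lim_{t\downarrow0}\beta(t)$. Then $0<\beta_0\le1-\alpha$, by \eqref{eq:mirror}, Lemma \ref{lem:positive} and $b_1/k\to1-\alpha$.

Fix $0<t\le1/16$ and put $i=\lfloor td\rfloor$. As in the previous proof, Lemma \ref{lem:change} eventually gives an index $j$ with $3i\le j<6i$ and $\varphi_j>\varphi_{j+1}$. By \eqref{eq:lower} and Theorem \ref{thm:transport}(i),
\[
\frac{k_i\,\varphi_{7i}}{b_i}\le r_i(j)\le\frac{k_ib_i}{k}\cdot\frac{2k-a_1-b_i}{b_1}.
\]
In the limit, this yields $(1-\alpha)\psi(8t)\le\beta(t)^2(2-\alpha-\beta(t))$. Let $t\downarrow0$. Since $\psi(8t)\to\beta_0$, we get $1-\alpha\le\beta_0(2-\alpha-\beta_0)$, that is,
\begin{equation}\label{eq:beta0}
(1-\beta_0)(1-\alpha-\beta_0)\le0 .
\end{equation}
Both factors are non-negative, and the second is at most the first. So $\beta_0=1-\alpha$.

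For each $t>0$, we eventually have $c_{\lfloor td\rfloor}\ge2$, because $\gamma(t)>0$ and $k\to\infty$. Hence the index $q$ with $c_q=1<c_{q+1}$ exists and satisfies $2\le q+1\le\lfloor td\rfloor$. Inequality \eqref{eq:triangles} now gives
\[
\alpha\le\gamma(t)+2\bigl(1-\alpha-\beta(t)\bigr).
\]
The right side tends to zero as $t\downarrow0$. Thus $\alpha=0$ and $\beta_0=1$.
\end{proof}

The next lemma is the main step. It excludes long runs of equal numbers $b_i$ in the first half of the array.

\begin{lemma}\label{lem:norun}
If $0\le\sigma<\tau<1/2$, then eventually $b_{\lfloor\sigma d\rfloor}>b_{\lfloor\tau d\rfloor}$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Suppose the lemma fails, and pass to a subsequence on which $b_{\lfloor\sigma d\rfloor}=b_{\lfloor\tau d\rfloor}$. Put
\[
\xi=\frac{\tau-\sigma}{10},\qquad \delta=\frac{\gamma(\xi)}2,\qquad \eta=\frac{\delta\xi}2,\qquad
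s=\lfloor\sigma d\rfloor,\qquad h=\lfloor\xi d\rfloor .
\]
Then $\delta>0$ by Lemma \ref{lem:positive}. Also $s+10h\le d/2$ and $b_s=b_{s+10h}$. Eventually $c_h\ge\delta k$, and therefore
\begin{equation}\label{eq:bulk}
b_i\ge c_i\ge\delta k\qquad(h\le i\le d/2).
\end{equation}
Let $j<s$ be the index with $b_j>b_{j+1}=b_s$. Since $b_{j+h}=b_{j+1}=b_{s+10h}$, Lemma \ref{lem:koolen}(i) and \eqref{eq:bulk} give
\begin{equation}\label{eq:bigdrop}
b_j-b_{j+1}\ge c_h\ge\delta k,\qquad b_{j+1}\ge\delta k .
\end{equation}
Let $i$ be any radius with $h\le i\le d/2$ and $r_i(j)\ge0$. By Theorem \ref{thm:transport}(ii), \eqref{eq:bulk}, \eqref{eq:bigdrop} and Lemma \ref{lem:a1},
\begin{equation}\label{eq:small}
\frac{r_i(j+1)}{k_i}\le\frac2\delta\sqrt{\frac{a_1+2}{k}}\longrightarrow0 .
\end{equation}
We now find a radius that contradicts \eqref{eq:small}. After passing to a further subsequence, one of the following two cases holds throughout.

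\medskip
\noindent\emph{Case 1: $\varphi_{s+h}\ge\eta k$.} Take $i=h$. Since $i+j+1\le s+h\le d/2$, Lemma \ref{lem:lower} gives $r_i(j)\ge0$ and $r_i(j+1)\ge\eta k_i$. This contradicts \eqref{eq:small}.

\medskip
\noindent\emph{Case 2: $\varphi_{s+h}<\eta k$.} Suppose that $c_p>c_{p-1}$ for some $p$ with $s+2h<p\le s+10h$. Then $c_p\ge c_{s+h}+\delta k$ by Lemma \ref{lem:koolen}(ii). So $\varphi_p<(\eta-\delta)k<0$, which is impossible for $p\le d/2$. Hence $\varphi_p$ has a constant value $\varphi_*<\eta k$ for $s+2h\le p\le s+10h$.

Take $i=s+6h$. Let $0\le l\le j+1$ and $\dist(x,y)=l$. We have $\sum_{z\in U_i(y)}\varphi_{\dist(z,y)}=k_ib_i$, and the balls $U_i(x)$ and $U_i(y)$ have the same size. Therefore
\[
L_i(l)-k_ib_i=\sum_{z\in U_i(x)\setminus U_i(y)}(\varphi_{\dist(z,y)}-\varphi_*)-\sum_{z\in U_i(y)\setminus U_i(x)}(\varphi_{\dist(z,y)}-\varphi_*).
\]
Every term has absolute value at most $2k$. A non-zero term of the first sum has $\dist(z,x)\le i$ and $\dist(z,y)>i+4h$. A non-zero term of the second sum has $\dist(z,y)<i-4h$ and $\dist(z,x)>i$.

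We count these terms by Lemma \ref{lem:tail} with $t=4h$. For the first sum we take $m=i$. For the second we take $m=i-4h$ and interchange $x$ and $y$. The hypotheses hold, since $\varphi_m=\varphi_*<\eta k$, and since for $p<l$ we have
\[
\varphi_p\ge\varphi_j\ge(b_j-b_{j+1})+\varphi_{j+1}\ge\delta k .
\]
Also $|U_m(x)|\le(d+1)k_i$. So each sum has at most
\[
2(d+1)k_i\exp\left(\frac{4\eta^2d}{\delta}-4\eta h\right)\le2(d+1)k_i\exp(4\eta-2\eta\xi d)=o(k_i)
\]
non-zero terms, uniformly in $l$. By \eqref{eq:bulk}, we eventually have $L_i(l)\ge\delta kk_i/2$ for all $l\le j+1$. Lemma \ref{lem:lower} then gives $r_i(j)\ge0$ and $r_i(j+1)\ge\delta k_i/2$. This again contradicts \eqref{eq:small}.
\end{proof}

The last ingredient is an inequality for functions of a real variable.

\begin{lemma}\label{lem:integral}
Let $f,F\colon(0,1]\to(0,1]$ be non-decreasing. Suppose that
\begin{equation}\label{eq:parts}
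F(x)\ge f(y)+f(1-y)+f(x_1)+\dots+f(x_m)
\end{equation}
whenever $0<y<1$, $m\ge0$, $x_1,\dots,x_m>0$ and $x_1+\dots+x_m<x\le1$. Then
\[
\int_0^1\log F(x)\,dx-\int_0^1\log f(x)\,dx\ge2\log2 .
\]
If equality holds, then there is $\rho>0$ with $f(x)=\rho x$ and $F(x)=\rho(1+x)$ for $0<x<1$.
\end{lemma}

\begin{proof}
Since $2f(1/2)\le F\le1$, the first integral is finite. We may assume that $\log f$ is integrable, as otherwise the left side is $+\infty$. Put
\[
K=\sup_{0<y<1}\bigl(f(y)+f(1-y)\bigr),\qquad
g(x)=\sup_{x_1+\dots+x_m<x}\bigl(f(x_1)+\dots+f(x_m)\bigr).
\]
Then $F\ge K+g$, and $g(x+x')\ge g(x)+g(x')$ for $x+x'\le1$. Also $g\ge f$ at every point where $f$ is continuous. Hence
\[
\lambda(x)=\log\frac{f(x)}x,\qquad \ell(x)=\log\frac{g(x)}x
\]
are integrable, and $\lambda\le\ell$ almost everywhere. We use concavity of the logarithm in the form
\begin{equation}\label{eq:logsum}
(p+q)\log\frac{u+v}{p+q}\ge p\log\frac up+q\log\frac vq\qquad(p,q,u,v>0),
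\end{equation}
where equality holds only if $u/p=v/q$.

Put $I(x)=\int_0^x\ell$. We first show that
\begin{equation}\label{eq:mean}
I(x)\le xI(1)\qquad(0\le x\le1).
\end{equation}
By \eqref{eq:logsum}, we have $x\ell(x)\ge y\ell(y)+(x-y)\ell(x-y)$ for $0<y<x$. Integrating over $y$ gives $x^2\ell(x)\ge2H(x)$, where $H(x)=\int_0^xy\ell(y)\,dy$. So $H(x)/x^2$ is non-decreasing. Since $H(y)/y\to0$ as $y\downarrow0$, integration by parts yields
\[
I(x)=\frac{H(x)}x+\int_0^x\frac{H(y)}{y^2}\,dy\le\frac{2H(x)}x\le x\ell(x).
\]
Thus $I(x)/x$ is non-decreasing, and \eqref{eq:mean} follows.

Two more applications of \eqref{eq:logsum} give
\begin{align}
(1+x)\log\frac{F(x)}{1+x}&\ge\log K+x\ell(x),\label{eq:first}\\
\log K&\ge y\lambda(y)+(1-y)\lambda(1-y).\label{eq:second}
\end{align}
Divide \eqref{eq:first} by $1+x$ and integrate over $(0,1)$. Divide \eqref{eq:second} by $1-y$ and integrate over $(0,1/2)$. In both cases the coefficient of $\log K$ becomes $\log2$. Combining the results, we obtain
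\begin{align}
\int_0^1\log\frac{F(x)}{1+x}\,dx-\int_0^1\lambda(x)\,dx
&\ge\int_0^1\frac{x}{1+x}\,\ell(x)\,dx-\int_0^{1/2}\frac{1-2x}{1-x}\,\lambda(x)\,dx\notag\\
&\ge\int_0^1w(x)\ell(x)\,dx,\label{eq:third}
\end{align}
where $w(x)=x/(1+x)-(1-2x)/(1-x)$ for $x\le1/2$, and $w(x)=x/(1+x)$ for $x\ge1/2$. The function $w$ is continuous, and $w'(x)>0$ for $x\ne1/2$. Moreover, $\int_0^1w=(1-\log2)-(1-\log2)=0$, so $w(1)=\int_0^1xw'(x)\,dx$. Integration by parts and \eqref{eq:mean} now give
\begin{equation}\label{eq:fourth}
\int_0^1w(x)\ell(x)\,dx=\int_0^1w'(x)\bigl(xI(1)-I(x)\bigr)\,dx\ge0 .
\end{equation}
Since $\int_0^1\log((1+x)/x)\,dx=2\log2$, the stated inequality follows.

Suppose that equality holds. All identities in this paragraph hold almost everywhere. Equality in \eqref{eq:fourth} gives $\ell=\log\rho$ for a constant $\rho>0$. Equality in \eqref{eq:first} then gives $K=\rho$ and $F(x)=\rho(1+x)$. Equality in \eqref{eq:third} gives $\lambda=\log\rho$ on $(0,1/2)$, and equality in \eqref{eq:second} extends this to $(1/2,1)$. Since $f$ and $F$ are monotone, the resulting formulas for them hold everywhere on $(0,1)$.
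\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a sequence satisfying \eqref{eq:sequence} for which the limits \eqref{eq:limits} exist. We claim that
\begin{equation}\label{eq:step}
\beta(t)\ge\beta(t')+\gamma(x)\qquad\text{if }0\le t<\tfrac12,\quad x>0,\quad t+x<t'\le1 .
\end{equation}
Choose $\tau\in(t,1/2)$ with $\tau+x<t'$. By Lemma \ref{lem:norun}, there is eventually an index $j$ with $\lfloor td\rfloor\le j<\lfloor\tau d\rfloor$ and $b_j>b_{j+1}$. Lemma \ref{lem:koolen}(i) gives
\[
b_{\lfloor td\rfloor}\ge b_j\ge b_{j+\lfloor xd\rfloor}+c_{\lfloor xd\rfloor}\ge b_{\lfloor t'd\rfloor}+c_{\lfloor xd\rfloor},
\]
and \eqref{eq:step} follows.

For $0<x\le1$, define
\begin{equation}\label{eq:fF}
f(x)=\gamma\Bigl(\frac x2\Bigr),\qquad F(x)=\beta\Bigl(\frac{1-x}2\Bigr).
\end{equation}
These functions are non-decreasing. They take values in $(0,1]$, by Lemma \ref{lem:positive} and \eqref{eq:mirror}. To verify \eqref{eq:parts}, let $x_1+\dots+x_m<x$ and $0<y<1$. Put $t_0=(1-x)/2$ and $t_l=t_{l-1}+x_l/2+\zeta$, where $\zeta>0$ is so small that $t_m<1/2$. By \eqref{eq:step}, we have $\beta(t_{l-1})\ge\beta(t_l)+f(x_l)$ for $1\le l\le m$. By \eqref{eq:step} and \eqref{eq:mirror},
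\[
\beta(t_m)\ge\beta\Bigl(\frac{1+y}2\Bigr)+f(y)\ge f(1-y)+f(y).
\]
Adding these inequalities gives \eqref{eq:parts}.

Finally, by Lemma \ref{lem:basic},
\[
\log n\ge\log k_{\lfloor d/2\rfloor}=\sum_{i=0}^{\lfloor d/2\rfloor-1}\log\frac{b_i}{c_{i+1}},
\]
and every term of the sum is non-negative. If $\gamma$ is continuous at $t\in(0,1/2)$, then $b_{\lfloor td\rfloor}/c_{\lfloor td\rfloor+1}\to\beta(t)/\gamma(t)$. Fatou's lemma and Lemma \ref{lem:integral} therefore yield
\begin{equation}\label{eq:final}
\liminf\frac{\log n}{d}\ge\int_0^{1/2}\log\frac{\beta(t)}{\gamma(t)}\,dt
=\frac12\left(\int_0^1\log F-\int_0^1\log f\right)\ge\log2 .
\end{equation}

If the theorem were false for some $\varepsilon>0$, there would be a sequence with $k\ge3$, $d\to\infty$ and $n<2^{(1-\varepsilon)d}$. It satisfies \eqref{eq:sequence}, so a subsequence satisfies \eqref{eq:final}. This is a contradiction. For the last assertion, take $\varepsilon<1$ and note that $d\le\max\{d_0,(1-\varepsilon)^{-1}\log_2n\}$ for every distance-regular graph with $k\ge3$.
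\end{proof}

\section{A further application}\label{sec:further}

The equality case of Lemma \ref{lem:integral} determines the limits \eqref{eq:limits} on $[0,1/2]$ for extremal sequences.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The sequence eventually satisfies \eqref{eq:sequence}. Every subsequence has a further subsequence for which the limits \eqref{eq:limits} exist, so it suffices to treat such a sequence. Since $(\log n)/d\to\log2$, equality holds throughout \eqref{eq:final}. By Lemma \ref{lem:integral} and \eqref{eq:fF}, there is $\rho>0$ with
\[
\beta(t)=2\rho(1-t),\qquad\gamma(t)=2\rho t\qquad(0<t<\tfrac12).
\]
Lemma \ref{lem:a1} shows that $2\rho=1$. The formulas $\beta(t)=1-t$ and $\gamma(t)=t$ also hold at $t=0$. They hold at $t=1/2$ because monotonicity and \eqref{eq:mirror} give $1/2\le\gamma(1/2)\le\beta(1/2)\le1/2$.

Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly. Hence $b_{\lfloor td\rfloor}/k\to1-t$ and $c_{\lfloor td\rfloor}/k\to t$ uniformly on $[0,1/2]$. Taking $t=i/d$ proves the theorem.
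\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKM} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, Adv. Math. 269 (2015), 1--55.

\bibitem{BHK} S. Bang, A. Hiraki and J. H. Koolen, Improving diameter bounds for distance-regular graphs, European J. Combin. 27 (2006), 79--89.

\bibitem{BCN89} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer-Verlag, 1989.

\bibitem{C26} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620, 2026.

\bibitem{CL24} K. Chen and S. Liu, Diameter bounds for distance-regular graphs via long-scale Ollivier Ricci curvature, arXiv preprint, December 2024.

\bibitem{DKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin. (2016), Dynamic Survey DS22.

\bibitem{I83} A. A. Ivanov, Bounding the diameter of a distance-regular graph, Dokl. Akad. Nauk SSSR 271 (1983), 789--792.

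\bibitem{K16} D. K\"onig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, Math. Ann. 77 (1916), 453--465.

\bibitem{K92} J. H. Koolen, On subgraphs in distance-regular graphs, J. Algebraic Combin. 1 (1992), 353--362.

\bibitem{NP22} A. Neumaier and S. Penji\'c, On bounding the diameter of a distance-regular graph, Combinatorica 42 (2022), 237--251.

\bibitem{O09} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{P99} L. Pyber, A bound for the diameter of distance-regular graphs, Combinatorica 19 (1999), 549--553.

\bibitem{T85} P. Terwilliger, Distance-regular graphs with girth 3 or 4: I, J. Combin. Theory Ser. B 39 (1985), 265--281.

\end{thebibliography}
\end{document}
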